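\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}

\title{\MakeUppercase{Hyperorthogonal Hilbert curves from nested windows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spatial index can be built by sorting points along a space-filling curve and recording a bounding box for each run of consecutive points. This works best if every section of the curve fills much of its bounding box. Bos and Haverkort proved that Hilbert's curve has generalizations to all dimensions in which every section fills at least a quarter of its box, and that this fraction is asymptotically best possible. We give a short, self-contained proof. The main observation is that their invariant, hyperorthogonality, already contains the instructions for the next level of refinement: if a window around a vertex is doubled repeatedly, each doubling reveals exactly one new coordinate axis, and the resulting order of the axes specifies the Gray code that should replace the vertex. The upper bound then takes three short cases, and both of their self-similar curves are obtained from a uniqueness argument.
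\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Space-filling curves and bounding boxes}

An R-tree divides a set of points into groups and keeps the axis-parallel bounding box of each group. A query has to open every group whose box it meets, so empty space in the boxes is costly. Kamel and Faloutsos~\cite{KF} form the groups by cutting the point set into runs along Hilbert's curve~\cite{Hilbert}. To assess how well a curve serves this purpose, Haverkort and Van Walderveen~\cite{HW} divide the volume of the bounding box of a section of the curve by the volume of the section itself. This quotient is the \emph{box-to-curve ratio} of the section.

In $d\geq 3$ dimensions, many curves can claim to generalize Hilbert's~\cite{AN,H3,H16}, and the choice matters. Bos and Haverkort~\cite{BH} found sections of ratio $\Omega(2^{d/2})$ in the widely used curve of Butz~\cite{Butz}. They also introduced \emph{hyperorthogonal well-folded} curves, for which the ratio never exceeds~4. Their proof describes each piece of a curve by a signed permutation, translates continuity and hyperorthogonality into conditions on these permutations, and verifies the conditions by an induction that compares the permutations on successive levels. We are not aware of any other proof.

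\subsection{Our results}

We give a simpler proof of the following theorem. Its terms are defined in Sections \ref{sec:notation}, \ref{sec:gray} and~\ref{sec:def}.

\begin{theorem}[Bos and Haverkort~\cite{BH}]\label{thm:main}
Let $d\geq 2$.
\begin{enumerate}
\item[(a)] In a hyperorthogonal well-folded space-filling curve, no section has box-to-curve ratio greater than~$4$.
\item[(b)] If $d\geq3$, such curves exist, with any prescribed starting point in $[0,1]^d$.
\item[(c)] If $d\geq3$, self-similar such curves exist with starting points $(0,\ldots,0)$ and $(\frac13,\ldots,\frac13,0)$.
\item[(d)] Every space-filling curve in the sense of Section~\ref{sec:notation} has a section of ratio at least $4-16/(2^d+3)$. If diagonal edges are allowed and one occurs, some section has ratio at least $4-4/2^d$.
\end{enumerate}
\end{theorem}

For $d=2$, Hilbert's own curve satisfies the hypothesis of~(a). In~\cite{BH}, part~(b) is obtained for starting points on the boundary of the cube; our argument does not need this restriction.

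The main simplification is in the construction. We show that \emph{every} hyperorthogonal path on the grid with at least $2^{d-2}$ edges can be refined to another one, however the path was obtained. Thus nothing needs to be remembered from one level to the next except hyperorthogonality itself.

Section~\ref{sec:wellfolded} collects two facts about Gray codes. Parts (a), (b) and~(c) are proved in Sections \ref{sec:hyper}, \ref{sec:construction} and~\ref{sec:selfsimilar}, respectively. In Section~\ref{sec:evaluation} we set out which ingredients come from~\cite{BH}, and we prove part~(d). No result of~\cite{BH} is used without proof.

\subsection{Terminology and notation}\label{sec:notation}

We work in the framework of~\cite{BH}, and write $D=2^d$.

\paragraph{Curves and axes}
A \emph{curve} is a finite sequence of distinct \emph{vertices} in $\Z^d$ in which consecutive vertices are at distance one. Two consecutive vertices form an \emph{edge}; its \emph{axis} is the index of the coordinate in which they differ. A set of edges \emph{uses} the axes of its members.

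\paragraph{Blocks, children and links}
The \emph{block} of a vertex $v$ is $2v+\{0,1\}^d$. An \emph{inflation} of a curve $A$ is a curve obtained by substituting, for each vertex $v$ of $A$, a curve through all $D$ points of its block, called the \emph{child} of~$v$. The edges between consecutive children are \emph{links}. Each link has the same axis as the corresponding edge of~$A$.

\paragraph{Space-filling curves}
Let $A_0$ consist of the origin, and let $A_{k+1}$ be an inflation of $A_k$ for each $k\geq0$. With the $i$-th vertex $v$ of $A_k$ we associate the \emph{interval} $[(i-1)/D^k,i/D^k]$ and the \emph{cell} $2^{-k}(v+[0,1]^d)$, both of \emph{level}~$k$. Nested intervals have nested cells and consecutive cells touch, so there is a unique continuous map $f:[0,1]\to[0,1]^d$ that takes each interval onto its cell. In this paper a \emph{space-filling curve} is such a map, and the $A_k$ are its \emph{approximating curves}. A \emph{section} is a set $f([a,b])$ with $a<b$; its volume is $b-a$. We call $f$ \emph{self-similar} if each $A_{k+1}$ consists of $D$ consecutive isometric images of $A_k$, some of which may be reversed.

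\section{Well-folded curves}\label{sec:wellfolded}

\subsection{Gray curves}\label{sec:gray}

Let $\nu(j)$ be the exponent of the largest power of two that divides $j$.

\begin{definition}
Let $(a_1,\ldots,a_d)$ be a permutation of the axes. A \emph{Gray curve} with this \emph{order} starts at any point of a block, stays in that block, and has $D-1$ edges, of which the $j$-th has axis $a_{1+\nu(j)}$. A space-filling curve is \emph{well-folded} if all children in its approximating curves are Gray curves.
\end{definition}

These curves are the isometric images of the binary reflected Gray code. Their axes spell the word $w_d$, where $w_0$ is empty and $w_n=w_{n-1}\,a_n\,w_{n-1}$. By induction, $w_n$ traces every point of an $n$-dimensional face of the block once. As $w_d$ is a palindrome, the reverse of a Gray curve is a Gray curve with the same order. As only $a_d$ occurs an odd number of times, the two endpoints differ in coordinate $a_d$ and in no other.

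\begin{observation}\label{obs:runs}
Let $0\leq n\leq d$, let $p$ be a multiple of $2^n$, and let $0\leq t<2^n$. A run of $t$ edges of a Gray curve, numbered $p+1,\ldots,p+t$ or $p-t,\ldots,p-1$, uses only axes among $a_1,\ldots,a_n$. It uses all of them if $t\geq\lfloor 2^{n-1}\rfloor$.
\end{observation}
\begin{proof}
For $0<j<2^n$ we have $\nu(p\pm j)=\nu(j)<n$. The values $0,\ldots,n-1$ are taken at $j=1,2,4,\ldots,2^{n-1}$.
\end{proof}

With $p=0$ and $p=D$, this describes the first and the last $t$ edges of the curve.

\subsection{Steering a Gray curve to the next block}

\begin{lemma}\label{lem:steer}
Let $vv'$ be an edge with axis $c\in\{a_{d-1},a_d\}$, and fix a starting point in the block of~$v$. Of the two Gray curves from this point with orders $(a_1,\ldots,a_{d-1},a_d)$ and $(a_1,\ldots,a_{d-2},a_d,a_{d-1})$, exactly one ends next to the block of~$v'$.
\end{lemma}
\begin{proof}
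The points next to the block of $v'$ are those with one particular value of coordinate~$c$. One of the two curves ends with this coordinate changed, and the other ends with it unchanged.
\end{proof}

\section{Hyperorthogonal well-folded curves}\label{sec:hyper}

\subsection{Definition}\label{sec:def}

\begin{definition}[\cite{BH}]
A curve is \emph{hyperorthogonal} if any $2^n$ consecutive edges use exactly $n+1$ axes, whenever $0\leq n\leq d-2$. The term applies to a space-filling curve if it applies to every $A_k$.
\end{definition}

\subsection{Box-to-curve ratio at most 4}

\begin{lemma}\label{lem:box}
Let $A_k$, $k\geq1$, approximate a hyperorthogonal well-folded space-filling curve, and let $m\geq1$. If a subcurve $E$ of $A_k$ has at most $m+1$ edges, of which at most one is a link, then its bounding box contains at most $4m$ grid points.
\end{lemma}
\begin{proof}
Let $V$ be the number of grid points in the box and $r$ the number of axes used by~$E$. Choose $n$ with $2^{n-1}\leq m<2^n$. Then $E$ has at most $2^n$ edges, so $r\leq n+1$: by hyperorthogonality if $n\leq d-2$, and trivially otherwise. Hence
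\begin{equation}\label{eq:axes}
2^r\leq 4m.
\end{equation}
If $E$ contains no link, it lies in one block, and $V=2^r$. So let $E$ consist of a part $X$ of one child, with $x$ edges, a link with axis $c$, and a part $Y$ of the next child, with $y$ edges. Note that $x+y\leq m$. The box is two points wide along each used axis other than~$c$. Therefore
\[
V=(2+s)\,2^{r-1},
\]
where $s\in\{0,1,2\}$ counts how many of $X$ and $Y$ use~$c$.

Put $q=2^{d-2}$, and let $(a_1,\ldots,a_d)$ be the order of the child containing~$X$. The last $q-1$ edges of that child use exactly $a_1,\ldots,a_{d-2}$. Together with the link they must use $d-1$ axes, so $c\notin\{a_1,\ldots,a_{d-2}\}$. Thus $X$ can use $c$ only if $x\geq q$, and likewise $Y$ only if $y\geq q$.

If $s=0$, then $V=2^r\leq4m$ by~\eqref{eq:axes}.

If $s=2$, then $m\geq2q$ and $V\leq 8q\leq4m$.

If $s=1$, we may assume by symmetry that $X$ uses $c$, so $m\geq x\geq q$. Since $V\leq6q$, we are done unless $m<3q/2$. In that case $y<q/2$, so the last $q$ edges of $E$ include those of $Y$, the link, and at least $\lfloor q/2\rfloor$ edges of~$X$. By Observation~\ref{obs:runs}, their $d-1$ axes must be $a_1,\ldots,a_{d-2},c$, all of which are used by~$X$. So $E$ uses the same axes as $X$. As $x<2q$, Observation~\ref{obs:runs} gives $r\leq d-1$, and $V\leq3q<4m$.
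\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Given a section $f([a,b])$, let $k$ be the first level that has an interval inside $[a,b]$, and let $m\geq 1$ be the number of such intervals of level~$k$. If $k=0$, the ratio is~1. Otherwise, let $E$ be the subcurve of $A_k$ whose intervals overlap $[a,b]$ in more than a point. It has at most $m+2$ vertices. It cannot contain two links, since $[a,b]$ would then contain an interval of level $k-1$. By Lemma~\ref{lem:box}, the section lies in a box made of at most $4m$ cells of level $k$, and it covers $m$ of these cells.
\end{proof}

\section{Construction in three and more dimensions}\label{sec:construction}

\subsection{Windows and admissible orders}

Let $d\geq3$, and let $A$ be any hyperorthogonal curve with $L\geq2^{d-2}$ edges. Number its vertices $0,\ldots,L$. For the vertex $v$ with number $i$ and for $1\leq n\leq d-2$, define the \emph{window} $W_n(v)$ to be the stretch of $2^n$ edges from $i-2^{n-1}$ to $i+2^{n-1}$. If this stretch protrudes beyond an end of $A$, take the $2^n$ edges at that end instead. Let $N_n(v)$ be the set of axes used by $W_n(v)$.

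If $v'$ is $v$ or a neighbour of $v$ on $A$, then $W_n(v)\subseteq W_{n+1}(v')$. For the centred stretches this holds because $2^{n-1}+1\leq2^n$. Moving the larger stretch inwards loses no edge of $A$, and if the smaller one protrudes, both are moved to the same end. Consequently
\begin{equation}\label{eq:nested}
N_n(v)\subseteq N_{n+1}(v')\qquad(1\leq n\leq d-3).
\end{equation}
In particular, $N_1(v)\subset\cdots\subset N_{d-2}(v)$ is a chain, and by hyperorthogonality its members have sizes $2,3,\ldots,d-1$. Such a chain ranks the axes, except for a tie between two of them.

\begin{definition}
An order $(a_1,\ldots,a_d)$ is \emph{admissible} at $v$ if
\[
N_n(v)=\{a_{d-n},\ldots,a_d\}\qquad\text{for }1\leq n\leq d-2.
\]
A child of $v$ is admissible if it is a Gray curve with such an order. An inflation of $A$ is admissible if all its children are.
\end{definition}

Each vertex $v$ has exactly two admissible orders, which differ by exchanging $a_{d-1}$ and~$a_d$. The edges at $v$ lie in $W_1(v)$, so their axes are in $\{a_{d-1},a_d\}$. For example, if $d=4$ and the axes around $v$ read $\ldots,1,2,\,v,\,1,4,\ldots$, then $N_1(v)=\{1,2\}$ and $N_2(v)=\{1,2,4\}$, and the admissible orders are $(3,4,1,2)$ and $(3,4,2,1)$.

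\subsection{Inflating an arbitrary hyperorthogonal curve}

\begin{lemma}\label{lem:inflate}
Every Gray curve is hyperorthogonal, and so is every admissible inflation of~$A$.
\end{lemma}
\begin{proof}
Number the edges from 1, so that the links are those numbered by multiples of~$D$. Consider $2^n$ consecutive edges, where $1\leq n\leq d-2$; the case $n=0$ is trivial. Exactly one of them, $e$, has a number divisible by~$2^n$. It splits the others into a long run, of at least $2^{n-1}$ edges, and a short run, of fewer than $2^{n-1}$ edges. Neither run contains a link.

Let the long run lie in a Gray curve with order $(a_1,\ldots,a_d)$. By Observation~\ref{obs:runs} it uses exactly $a_1,\ldots,a_n$. The edge $e$ adds one more axis: either it lies in the same Gray curve and has axis $a_j$ with $j>n$, or it is a link and has axis $a_{d-1}$ or~$a_d$.

It remains to see that the short run adds nothing. For $n=1$ it is empty. For $n\geq2$ it uses only axes among $a'_1,\ldots,a'_{n-1}$, where $(a'_1,\ldots,a'_d)$ is the order of its own Gray curve. If both runs lie in the same Gray curve, we are done. Otherwise the long and the short run lie in the children of neighbours $v$ and $v'$, and taking complements in $N_{d-n-1}(v)\subseteq N_{d-n}(v')$, an instance of~\eqref{eq:nested}, gives
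\[
\{a'_1,\ldots,a'_{n-1}\}\subseteq\{a_1,\ldots,a_n\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
An admissible inflation of $A$ can be started at any point of the first block. Indeed, by Lemma~\ref{lem:steer} one of the two admissible children from that point ends next to the second block; we cross over and repeat. In the last block either order will do.

Now let $A_1$ be a Gray curve and let $A_{k+1}$ be an admissible inflation of $A_k$ for $k\geq1$. By Lemma~\ref{lem:inflate}, each of these curves is hyperorthogonal, so the process can go on indefinitely. At each level we may choose the first cell to be any subcell of the previous first cell, so we can make it contain the prescribed starting point.
\end{proof}

\section{Self-similar curves}\label{sec:selfsimilar}

We keep $d\geq3$. To obtain self-similarity, we let the whole curve begin and end in the same way as its pieces do. Every piece will then be forced to develop like the whole.

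\subsection{Extended curves and their refinements}

An \emph{extended curve} is a curve whose two end vertices are regarded as \emph{dummies}: they only serve to specify the first and the last edge. Let $P$ be a hyperorthogonal extended curve with at least $2^{d-2}$ edges. A \emph{refinement} of $P$ is an extended curve obtained by replacing each non-dummy vertex by an admissible child and each edge by a link between the corresponding blocks. Attaching admissible children for the two dummies would complete it to an admissible inflation, so a refinement is hyperorthogonal.

An edge has $d-1$ constant coordinates. Its \emph{type} is \emph{outer} if each of them is $0$ or $3$ modulo~4, and \emph{inner} if each of them is $1$ or $2$ modulo~4. Other edges have no type. For the rest of this section, fix one of the two types and call it~$\tau$.

\begin{observation}\label{obs:unique}
$P$ has exactly one refinement whose first edge has type $\tau$, and exactly one whose last edge has type~$\tau$.
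\end{observation}
\begin{proof}
Two adjacent blocks are joined by exactly one edge of type~$\tau$. Once the first edge is fixed, Lemma~\ref{lem:steer} determines the children one by one. For the last edge, reverse~$P$; this does not affect admissibility.
\end{proof}

A \emph{copy} of a curve is its image, possibly reversed, under an isometry $g$ of $\Z^d$ that permutes the blocks. For such a $g$, let $\hat g$ be the isometry with the same linear part that takes the block of each $v$ to the block of $g(v)$. It takes the refinements of $P$ to those of $g(P)$. It also permutes the cubes $4u+\{0,1,2,3\}^d$, $u\in\Z^d$, and therefore preserves types.

Let $P_1$ be the Gray curve from the origin with order $(1,\ldots,d)$, extended by a first edge with axis $d$ and a last edge with axis $d-1$, with both dummies outside the block. In an admissible inflation, any child that has two links forms a copy of $P_1$ together with those links. Indeed, their axes are the two elements $a_{d-1},a_d$ of $N_1(v)$, and after a reversal if necessary, $a_d$ comes first. In particular, a copy of $P_1$ occurs in the curve $A_2$ of Section~\ref{sec:construction}, so $P_1$ is hyperorthogonal.

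For $k\geq1$, let $P_{k+1}$ be the refinement of $P_k$ whose first edge has type~$\tau$.

\begin{observation}\label{obs:local}
Let $Q$ be a copy of $P_k$ inside a hyperorthogonal curve $P$, and let $v$ be a non-dummy vertex of~$Q$. Then $N_n(v)$ is the same in $Q$ as in~$P$.
\end{observation}
\begin{proof}
If the centred stretch of $2^n$ edges around $v$ fits in $Q$, the two windows coincide. Otherwise both contain an end edge of $Q$ and the $2^{n-1}$ edges of $Q$ next to it. Since $Q$ begins and ends with a copy of $P_1$, these edges already use $n+1$ axes, and neither window can use more.
\end{proof}

\subsection{Two self-similar curves}

\begin{lemma}\label{lem:selfsimilar}
For each $k\geq1$, the last edge of $P_{k+1}$ has type $\tau$, and $P_{k+1}$ consists of $D$ copies of $P_k$, the last edge of each being the first edge of the next.
\end{lemma}
\begin{proof}
Let $k=1$. We have seen that the children in $P_2$, with their links, are copies of~$P_1$. To find the last edge, we walk along $P_2$ in $\{0,1,2,3\}^d$ and keep track of the set $I$ of axes in which the current coordinate is 1 or~2. Links between children do not change~$I$. A child entered along axis $b$ and left along axis $c$ toggles either $b$ or $c$ in~$I$. It must achieve $c\in I$, except for the last child, which leaves the cube and must achieve $c\notin I$.

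In $P_1$, axis 1 alternates with other axes. So the pairs $(b,c)$ are first $(d,1)$, then couples $(1,j),(j,1)$ with various $j\neq1$, and finally $(1,d-1)$. With $U=\{1,\ldots,d\}$, the set $I$ develops as follows.
\[
\begin{array}{l|ccccc}
\tau&\text{initially}&\text{after }(d,1)&\text{after }(1,j)&\text{after }(j,1)&\text{after }(1,d-1)\\\hline
\text{outer}&\emptyset&\{1\}&\{1,j\}&\{1\}&\emptyset\\
\text{inner}&U\setminus\{d\}&U&U\setminus\{1\}&U&U\setminus\{d-1\}
\end{array}
\]
In both rows the last edge, whose axis is $d-1$, has type~$\tau$.

Now assume the lemma for $k$, and let $Q_1,\ldots,Q_D$ be the copies of $P_k$ in $P_{k+1}$. By Observation~\ref{obs:local}, the part $R_i$ of $P_{k+2}$ that arises from $Q_i$ is a refinement of~$Q_i$. Both end edges of $P_{k+1}$ have type~$\tau$. Hence, whether or not $Q_i$ is reversed, some copy of $P_{k+1}$ is a refinement of $Q_i$ with both end edges of type~$\tau$. If $R_i$ begins with type $\tau$, then it equals this copy by Observation~\ref{obs:unique}, and so it ends with type~$\tau$. Since $R_1$ begins with type $\tau$ and the last edge of $R_i$ is the first edge of $R_{i+1}$, this applies to $R_1,\ldots,R_D$ in turn, which proves the lemma for $k+1$.
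\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
For $k\geq1$, let $A_k$ be $P_k$ without its dummies. These curves approximate a hyperorthogonal well-folded space-filling curve $f$, which is self-similar by Lemma~\ref{lem:selfsimilar}. Coordinate $d$ of the first vertex of $A_k$ is always~0. Each other coordinate is 0 for $k=1$ and gains one binary digit per level. The new digit repeats the previous one if $\tau$ is outer, and differs from it if $\tau$ is inner. So these coordinates of $f(0)$ equal $0$ in the first case and $(0.0101\ldots)_2=\frac13$ in the second.
\end{proof}

\section{Evaluation}\label{sec:evaluation}

\subsection{Comparing to the original proof}

The curves constructed here are essentially those of Bos and Haverkort; what has changed is the reasoning. Numbers below refer to the full arXiv version of~\cite{BH}.

\emph{Construction.} After their Lemma~15, Bos and Haverkort suggest sorting the axes by the distance to their nearest occurrence along the curve, and admissible orders are sorted in this way, up to the last two entries. They go on to analyse a variant confined to one extended child. This requires them to exclude ties and to compute the permutations at the ends of each child from those one level up (their Lemma~18). The new step here is to read the order from windows of doubling length. The absence of ties is then the definition of hyperorthogonality, and the compatibility of neighbours is the inclusion~\eqref{eq:nested}. The count in our Lemma~\ref{lem:inflate} follows the sufficiency half of their Theorem~11. Our Lemma~\ref{lem:steer} is the choice made in their Theorem~19, stated geometrically so that signed permutations and their Theorem~7 are not needed.

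\emph{Upper bound.} The reduction to two children is taken from their Theorem~13. Counting axes and the width along the link separately replaces its seven cases by three, and removes its reliance on their Theorem~11 and Lemma~12.

\emph{Self-similarity.} Extended curves, the curve $P_1$ and coordinates modulo 4 are their devices, and our table is a special case of the calculation in their Section~5.4. Observations \ref{obs:unique} and~\ref{obs:local} reduce the remainder of their Theorem~46 to one induction step.

The paper~\cite{BH} contains further results that lie outside Theorem~\ref{thm:main} and that we do not reprove, notably the classification of the starting points of self-similar curves and an efficient comparison operator.

\subsection{Lower bounds}

For part~(d) we use the same sections and the same constant
\[
\theta=\sum_{j\geq1}\frac{D}{2}\,D^{-j}=\frac{D}{2(D-1)}
\]
as~\cite[Theorems 51 and 52]{BH}. Arguing with $f$ directly avoids their induction and rounding. In this subsection we also allow \emph{diagonal} edges, which change two or more coordinates by one each; consecutive cells still touch, so $f$ is defined as before.

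\begin{lemma}\label{lem:theta}
The image of the first fraction $\theta$ of the interval of a cell $H$ has bounding box~$H$. The same holds for the last fraction~$\theta$.
\end{lemma}
\begin{proof}
Fix a facet of $H$. Put $H_0=H$, and let $H_j$ be the first of the $D$ subcells of $H_{j-1}$ that meets this facet. Half of the subcells meet it, so at most $D/2$ precede~$H_j$. The cells $H_j$ therefore shrink to a point of the facet that is reached after a fraction at most $\theta$ of the interval. This holds for every facet. The second claim follows by reversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
If some $A_k$ has a diagonal edge, take the last fraction $\theta$ of the cell before it and the first fraction $\theta$ of the cell after it. This section has the volume of $2\theta$ cells, and by Lemma~\ref{lem:theta} its bounding box contains at least four cells. Its ratio is at least $2/\theta=4-4/D$.

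Otherwise, take a shortest subcurve of $A_1$ that uses all $d$ axes. By minimality, the axes of its first and last edges each occur only once in it. Its interior vertices therefore agree in two coordinates, so there are at most $D/4$ of them. Take the section formed by their cells and the adjoining fractions $\theta$ of the two end cells. By Lemma~\ref{lem:theta}, its bounding box is the unit cube. Its ratio is thus at least
\[
\frac{D}{D/4+2\theta}=\frac{4(D-1)}{D+3}=4-\frac{16}{D+3}.\qedhere
\]
\end{proof}

\subsection{A question for further research}

Bos and Haverkort ask whether part~(a) remains true without well-foldedness. We do not settle this. However, inequality~\eqref{eq:axes} and the formula $V=(2+s)2^{r-1}$ hold for arbitrary children. A counterexample would therefore need a subcurve with $s\geq1$ in Lemma~\ref{lem:box}, that is, one in which the axis of the link recurs inside an adjoining child. How close to the link can this happen if the children are not Gray curves?

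\end{document}
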